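\documentclass[aps,prl,twocolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Lee-Huang-Yang Fluid at Arbitrary Population Imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a trapped mixture of Bose-Einstein condensates forms a Lee-Huang-Yang (LHY) fluid without any tuning of its atom numbers. This fluid has so far been obtained from two conditions, one on the scattering lengths and one on the population ratio, and inelastic losses quickly violate the latter. Within the two-component extended Gross-Pitaevskii theory, we prove that the second condition is unnecessary in the dilute limit. For any fixed imbalance, the mixture separates into a pure LHY fluid and a halo of excess atoms. The monopole response of the minority component converges to that of the ideal fluid at every LHY interaction strength, although the mean-field energy exceeds the LHY energy by a diverging factor. In the Thomas-Fermi regime, the result holds at any oscillation amplitude, and we derive the leading frequency shift, which scales as the power $3/10$ of the gas parameter. These results indicate that a LHY fluid can outlast slow losses and can be replenished from its halo.
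\end{abstract}

\maketitle

Mixtures of quantum gases allow the mean-field interaction to be suppressed while quantum fluctuations remain strong. The Lee-Huang-Yang (LHY) energy \cite{LHY,Larsen}, usually a small correction, then determines the behavior of the gas. It stabilizes self-bound droplets \cite{Petrov,Cabrera,Semeghini}, and it is the only relevant interaction in the LHY fluid proposed by J{\o}rgensen \emph{et al.} \cite{Jorgensen} and observed by Skov \emph{et al.} \cite{Skov}.

The LHY fluid is defined by two conditions. The scattering lengths must satisfy $\delta a=a_{12}+\sqrt{a_{11}a_{22}}=0$, and the atom numbers must satisfy $N_2/N_1=\sqrt{a_{11}/a_{22}}$. The first is set by a magnetic field, whereas the second cannot be maintained if one component decays faster than the other. For this reason, the $^{39}$K mixture of Ref.~\cite{Skov} was dominated by the LHY energy only initially, except at the weakest interactions. Simulations around the ideal values at one interaction strength showed that the population ratio is the less critical parameter \cite{Jorgensen}. For $\delta a<0$, droplets are known to expel excess atoms \cite{Petrov}, and the resulting droplet-gas states \cite{Tengstrand,Flynn1,Pelayo} and their breathing modes in a trap \cite{Flynn2} have been studied numerically. The one-component description of balanced ground states has also been tested numerically, while a rigorous analysis of its dynamics was left open \cite{LiuXu}.

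In this letter we remove the condition on the atom numbers. At $\delta a=0$, we prove that a dilute mixture with any fixed imbalance contains an ideal LHY fluid, which is observed through the minority component. We also calculate how its monopole frequency depends on the imbalance at finite gas parameter. The work is analytical, and all statements refer to the extended Gross-Pitaevskii theory used in Refs.~\cite{Jorgensen,Skov}.

We consider atoms of mass $m$ in a spherical trap of frequency $\omega_0$ and set $a=|a_{12}|$ and $a_{\rm ho}=\sqrt{\hbar/m\omega_0}$. The component in excess is labeled $A$ and the other, which we call the minority, is labeled $B$. With $\kappa=\sqrt{a_{BB}/a_{AA}}$ and $p=\kappa/(1+\kappa)$, we define
\begin{equation}
n=(1+\kappa)n_B,\quad x=n_A-pn,\quad q=n+x/\kappa .
\end{equation}
Here, $n$ is the density of atoms that can be combined in the ideal ratio, and $x$ is the density of the remaining atoms. Their integrals are $N_c=(1+\kappa)N_B$ and $N_h=fN_c$, where $f>0$ measures the imbalance. The LHY interaction strength of the $N_c$ atoms is $U_c=N_c^{3/2}(a/a_{\rm ho})^{5/2}$.

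At $\delta a=0$, the mean-field energy density is $2\pi\hbar^2a_{AA}x^2/m$ and the LHY energy density is $256\sqrt\pi\hbar^2(aq)^{5/2}/15m$ \cite{Larsen,Petrov}. In dimensionless form, the energy is therefore
\begin{equation}
E=\int\Big[\sum_{i}\Big(\frac{\beta^2}{2}|\nabla\psi_i|^2+Vn_i\Big)+\frac G2x^2+e(q)\Big],
\label{eq:E}
\end{equation}
with $n_i=|\psi_i|^2$, $V=r^2/2$, $e(q)=\gamma q^{5/2}$, and time in units of $1/\omega_0$. In oscillator units, with length $a_{\rm ho}$ and density $N_c/a_{\rm ho}^3$, the parameters are $\beta=1$, $\gamma=256\sqrt\pi U_c/15$, and $G=4\pi N_ca_{AA}/a_{\rm ho}$. Since $N_c(a/a_{\rm ho})^3=(4\pi U_c/\kappa G)^2$, the dilute limit at fixed $U_c$ is $G\to\infty$.

Equation~\eqref{eq:E} reveals the mechanism. The mean-field energy depends only on $x$, so excess atoms exert no net mean-field force on a fluid with the ideal composition. They do repel each other, and thus spread into a halo
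\begin{equation}
h=(\mu_h-V)_+/G,\qquad \int h=N_h,
\label{eq:h}
\end{equation}
where $(\cdot)_+$ denotes the positive part. Its radius $R_h=\sqrt{2\mu_h}$ grows as $G^{1/5}$ and its density falls as $G^{-3/5}$. The remaining atoms form a compact core, in which the halo density is negligible.

In a first step, we make this picture exact for small oscillations. We apply the probe potential $(1+\kappa)r^2$ to the minority component and write its response at imaginary frequency $iy$ as
\begin{equation}
\chi(y)=\sum_j\frac{S_j}{\omega_j^2+y^2},
\label{eq:chi}
\end{equation}
where $\omega_j$ and $S_j$ are the frequencies and weights of the radial modes of the full mixture. Let $n_*$ and $\chi_*$ be the ground-state density and the response to $r^2$ of the one-component LHY fluid \cite{Jorgensen} with strength $U_c$. For any fixed $\kappa,f,U_c>0$ and every $y>0$, we prove in the Supplemental Material that
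\begin{equation}
n\to n_*,\qquad \chi(y)\to\chi_*(y)\qquad (G\to\infty).
\label{eq:main}
\end{equation}
The minority component thus oscillates at the frequencies of the ideal LHY fluid and with the same weights, while the halo modes disappear from its spectrum. The ideal curve of monopole frequency versus interaction strength holds at any imbalance, once the strength is evaluated with $N_c$ instead of the total atom number. At the same time, the mean-field energy $\simeq2f\mu_h/7$ diverges as $G^{2/5}$, whereas the LHY energy stays finite. A comparison of these two total energies, as used in Refs.~\cite{Jorgensen,Skov}, is therefore too restrictive a criterion for a LHY fluid.

In a second step, we determine the effect of a finite halo density in the Thomas-Fermi regime, $U_c\gg1$. We now use the radius $R$ and peak density $n_0$ of the ideal fluid as units, so that $\beta=a_{\rm ho}^2/R^2$, $\gamma=1/5$, and $G=1/2\epsilon$ with
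\begin{equation}
\epsilon=\frac{32\kappa}{3\sqrt\pi}\sqrt{n_0a^3}.
\label{eq:eps}
\end{equation}
The halo enters through the ratio $\eta=x(0)/q(0)$. At fixed $f$ and small $\epsilon$, the normalization of Eq.~\eqref{eq:h} gives $\eta\simeq1.104\,f^{2/5}\epsilon^{3/5}$. Neglecting the quantum pressure, we find the monopole frequency
\begin{equation}
\frac{\omega}{\omega_0}=\sqrt{\frac{13}{2}}\Big[1+\frac{1}{10I_4}\Big(1-\frac{3}{13\kappa}\Big)\eta+O(\epsilon)\Big],
\label{eq:shift}
\end{equation}
where $1/10I_4=\Gamma(25/6)/[5\Gamma(5/2)\Gamma(5/3)]\approx1.238$. The shift is proportional to $f^{2/5}(n_0a^3)^{3/10}$. It is parametrically larger than the correction of order $\sqrt{n_0a^3}\ln(n_0a^3)$ expected beyond the LHY energy \cite{Wu,Jorgensen}, and it must be subtracted in a search for that term in an imbalanced sample.

The same analysis covers the whole range $0<\eta<\kappa$, where the upper end corresponds to a small minority cloud in a large condensate. For $\epsilon\to0$ at fixed $\eta$, we obtain
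\begin{equation}
\min\{\Omega^2(\eta/\kappa),\,5(1+\kappa)\}\le\frac{\omega^2}{\omega_0^2}\le\langle\Omega^2\rangle ,
\label{eq:bounds}
\end{equation}
with $\Omega^2(w)=(1+\kappa w)(13-3w)/2$. The average is taken over the core with $w=x/\kappa q$ and weight $r^2nq/(q+x)$. Both bounds tend to $13/2$ for $\eta\to0$ and to $5(1+\kappa)$ for $\eta\to\kappa$. For $\kappa\ge3/10$, which includes both choices of majority component in $^{39}$K, no imbalance can lower the frequency below $\sqrt{13/2}\,\omega_0$ in this regime. In particular, it does not approach the mean-field value $\sqrt5\,\omega_0$.

The tolerance to imbalance is thus much larger than a comparison of energies suggests. If both components had the same profile, the LHY energy would dominate only for $f\ll\epsilon^{1/2}$. The actual requirement is $\eta\ll1$, or $f\ll\epsilon^{-3/2}$.

As an example, we take the scattering lengths of Ref.~\cite{Skov} with state $|2\rangle$ in excess, so that $\kappa=0.63$. For $f=1$, this state holds $69\%$ of the atoms instead of $39\%$. At $n_0=10^{15}\,{\rm cm}^{-3}$, the leading-order expressions give a mean-field energy $7.5$ times the LHY energy and a frequency shift of $8\%$. At $10^{14}\,{\rm cm}^{-3}$, the ratio grows to $12$ while the shift falls to $4\%$. The Thomas-Fermi regime requires $\omega_0/2\pi\ll260$~Hz and $8$~Hz, respectively.

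In a third step, we lift the restriction to small amplitudes. The mixture starts in its ground state, and the trap is varied arbitrarily as $V=\nu(t)^2r^2/2$, with $\nu^2$ piecewise continuous and $\nu=1$ for $t\le0$. We define two scale factors by
\begin{equation}
\ddot b+\nu^2b=b^{-11/2},\qquad \ddot b_h+\nu^2b_h=b_h^{-4},
\label{eq:scaling}
\end{equation}
both starting from $1$ at rest. These are the familiar scaling equations \cite{Castin,Kagan} for an isolated LHY fluid and an isolated mean-field condensate. For $\beta,\epsilon\to0$ at fixed $f$ and $\kappa$, we prove that the solution of the coupled extended Gross-Pitaevskii equations obeys
\begin{equation}
\int(1+r^2)|n-\bar n|+\int|x-h|\to0
\label{eq:nonlinear}
\end{equation}
uniformly on every finite time interval. Here, $\bar n=b^{-3}(1-r^2/b^2)_+^{2/3}$, and $h$ is the profile \eqref{eq:h} dilated by $b_h$. Core and halo therefore breathe independently at any amplitude, each according to its own equation of state, even though they share the component $A$.

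These results change the role of inelastic losses. If the mixture follows its ground state, losses alter $N_c$ and $N_h$ but not the nature of the core. In this quasistatic approximation, and to leading order in $\eta$, the Thomas-Fermi core decays as
\begin{equation}
N_c(t)=N_c(0)\,(1+8\Gamma t/13)^{-13/8},
\label{eq:loss}
\end{equation}
with $\Gamma=0.447\,k_Bn_0^2$ evaluated at $t=0$. Only the three-body rate constant $k_B$ of the minority component enters. In $^{39}$K, the constant for state $|2\rangle$ is eleven times that for state $|1\rangle$. An excess of atoms in $|2\rangle$ thus acts as a reservoir, which slows the decay of the core by this factor until the halo is exhausted. A related benefit of a surrounding gas has been suggested for droplets \cite{Pelayo}.

Equations~\eqref{eq:main} and \eqref{eq:nonlinear} are asymptotic, and the limit is approached slowly. In the trap of Ref.~\cite{Skov}, an excess of $10^4$ atoms in $|1\rangle$ gives $R_h\approx2.8\,a_{\rm ho}$, which is not much larger than the core. Moreover, the sudden transfer used there creates a state far from equilibrium. We therefore make no quantitative claim about those data. A test of our results calls for larger clouds prepared near the ground state, for example by a slow ramp from $\delta a>0$, and for imaging of the minority component.

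In conclusion, we have shown that $\delta a=0$ alone produces a LHY fluid in a dilute trapped mixture. The ideal density ratio establishes itself in the core, whose monopole response converges to that of the ideal fluid for every fixed imbalance, and Eq.~\eqref{eq:shift} gives the leading deviation.

This opens the way to experiments in which the LHY interaction strength is set by a single atom number. We expect the mechanism to carry over to heteronuclear mixtures \cite{Minardi}, where the two populations are prepared independently. Further directions include the dynamics under fast losses and the exchange of energy between core and halo at resonance.

\begin{thebibliography}{99}
\bibitem{LHY} T. D. Lee, K. Huang, and C. N. Yang, Phys. Rev. \textbf{106}, 1135 (1957).
\bibitem{Larsen} D. M. Larsen, Ann. Phys. (N.Y.) \textbf{24}, 89 (1963).
\bibitem{Petrov} D. S. Petrov, Phys. Rev. Lett. \textbf{115}, 155302 (2015).
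\bibitem{Cabrera} C. R. Cabrera \emph{et al.}, Science \textbf{359}, 301 (2018).
\bibitem{Semeghini} G. Semeghini \emph{et al.}, Phys. Rev. Lett. \textbf{120}, 235301 (2018).
\bibitem{Jorgensen} N. B. J{\o}rgensen, G. M. Bruun, and J. J. Arlt, Phys. Rev. Lett. \textbf{121}, 173403 (2018).
\bibitem{Skov} T. G. Skov, M. G. Skou, N. B. J{\o}rgensen, and J. J. Arlt, Phys. Rev. Lett. \textbf{126}, 230404 (2021).
\bibitem{Tengstrand} M. Nilsson Tengstrand and S. M. Reimann, arXiv:2110.15675.
\bibitem{Flynn1} T. A. Flynn, L. Parisi, T. P. Billam, and N. G. Parker, arXiv:2209.04318.
\bibitem{Pelayo} J. C. Pelayo, G. A. Bougas, T. Fogarty, T. Busch, and S. I. Mistakidis, arXiv:2506.09314.
\bibitem{Flynn2} T. A. Flynn, N. A. Keepfer, N. G. Parker, and T. P. Billam, arXiv:2309.04300.
\bibitem{LiuXu} W. Liu and L. Xu, arXiv:2604.00889.
\bibitem{Wu} T. T. Wu, Phys. Rev. \textbf{115}, 1390 (1959).
\bibitem{Castin} Y. Castin and R. Dum, Phys. Rev. Lett. \textbf{77}, 5315 (1996).
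\bibitem{Kagan} Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A \textbf{54}, R1753 (1996).
\bibitem{Minardi} F. Minardi \emph{et al.}, Phys. Rev. A \textbf{100}, 063636 (2019).
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).
\bibitem{Mosco} U. Mosco, J. Funct. Anal. \textbf{123}, 368 (1994).
\bibitem{Stringari} S. Stringari, Phys. Rev. Lett. \textbf{77}, 2360 (1996).
\bibitem{Barta} J. Barta, C. R. Acad. Sci. Paris \textbf{204}, 472 (1937).
\bibitem{Brenier} Y. Brenier, Commun. Partial Differ. Equ. \textbf{25}, 737 (2000).
\bibitem{LinZhang} F. Lin and P. Zhang, Arch. Ration. Mech. Anal. \textbf{179}, 79 (2006).
\end{thebibliography}

\onecolumngrid
\section{Supplemental Material}

\subsection{Ground state}

We use oscillator units, so that $\int n=1$ and $\int x=f$, and write $T[n]=\frac12\int|\nabla\sqrt n|^2$. This functional is convex and homogeneous of degree one, and hence subadditive. The energy \eqref{eq:E} is convex in the densities. By the standard argument for the Gross-Pitaevskii functional \cite{LSY}, its minimizer is unique up to phases, radial, and positive. The same holds for
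\[
E_*[n]=T[n]+\int[Vn+e(n)],
\]
whose minimizer $n_*$ is also smooth and rapidly decaying.

The halo \eqref{eq:h} satisfies $f=4\pi R_h^5/15G$, and it vanishes in the $L^2$ and $L^{5/2}$ norms as $G\to\infty$. Let $F_h=\int(Vh+Gh^2/2)$. Since $V+Gh=\mu_h+(V-\mu_h)_+$ and $\int(x-h)=0$,
\begin{equation}
\int\Big(Vx+\frac G2x^2\Big)-F_h=\int\Big[\frac G2(x-h)^2+(V-\mu_h)_+x\Big].
\label{eq:square}
\end{equation}
Inserting $x=n_A-\kappa n_B$ in the last term gives
\begin{equation}
E-F_h=T[n_A]+T[n_B]+\int\Big\{Vn_B+\kappa\min(V,\mu_h)n_B+(V-\mu_h)_+n_A+\frac G2(x-h)^2+e(q)\Big\},
\label{eq:decomp}
\end{equation}
where every term is nonnegative.

For an upper bound, we choose $n=n_*$ and $x=h_d$, the convolution of $h$ with a smooth radial bump supported in a ball of radius $d\ll R_h$. Subadditivity gives $T[n_A]+T[n_B]\le T[n_*]+O(d^{-2})$. In the bulk of the halo, $G|h_d-h|=O(d^2)$. In a surface shell of volume $O(R_h^2d)$, both $G|h_d-h|$ and $(V-\mu_h)_+$ are $O(R_hd)$. Since $G\propto R_h^5$, Eq.~\eqref{eq:square} is $O(d^4/R_h^2+d^3/R_h)$. The choice $d=R_h^{1/5}$ shows that the ground-state energy obeys $\limsup(E-F_h)\le E_*[n_*]$.

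Consequently, all terms in Eq.~\eqref{eq:decomp} are bounded. Along a subsequence, both $\sqrt{n_i}$ converge weakly in $H^1$ and locally in $L^2$. The bound on $\int Vn_B$ makes the convergence of $\sqrt{n_B}$ global, so $n$ has a normalized limit $n_\infty$. The bound on $G\int(x-h)^2$ implies $x\to0$ in $L^2$, so $n_A\to pn_\infty$ locally. Lower semicontinuity of each term and $\mu_h\to\infty$ give $\liminf(E-F_h)\ge E_*[n_\infty]$. Hence $n_\infty=n_*$, and the whole sequence converges.

Since the two bounds coincide, each term in Eq.~\eqref{eq:decomp} converges separately. In particular, $\nabla\sqrt{n_A}$, $\nabla\sqrt{n_B}$, and $r\sqrt{n_B}$ converge strongly in $L^2$. As the densities are radial, $n_A\to pn_*$ and $n_B\to(1-p)n_*$ in $H^1$ and uniformly on every shell $r_1\le r\le r_2$ with $r_1>0$.

\subsection{Linear response}

We write a radial perturbation as $\delta n_i=n_i\sigma_i=-\nabla\cdot\bJ_i$. The linearized equations follow from the Lagrangian $(M[\dot\bJ]-K[\bJ])/2$ with
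\begin{equation}
M=\sum_i\int\frac{J_i^2}{n_i},\qquad
K=\frac14\sum_i\int n_i|\nabla\sigma_i|^2+\int\big[G\,\delta x^2+e''(q)\,\delta q^2\big].
\label{eq:KM}
\end{equation}
An expansion in normal modes shows that
\begin{equation}
\chi(y)=\sup\Big\{2\int r^2\delta n-K-y^2M\Big\},\qquad \int r^2\delta n=2(1+\kappa)\int\br\cdot\bJ_B .
\label{eq:var}
\end{equation}
The same formula gives $\chi_*$ in terms of $\delta n=n_*\sigma=-\nabla\cdot\bJ$, with $M_*=\int J^2/n_*$ and $K_*=\int[n_*|\nabla\sigma|^2/4+e''(n_*)\delta n^2]$. We prove two matching inequalities, following the general scheme for the convergence of quadratic forms \cite{Mosco}.

The function $\sqrt{n_*}$ is the ground state of $-\nabla^2/2+V+e'(n_*)$, which has a spectral gap. This gives the Poincar\'e inequality $\int n_*\sigma^2\le C\int n_*|\nabla\sigma|^2$ for $\int n_*\sigma=0$, and by duality $M_*\le C\int n_*\sigma^2$. The functional defining $\chi_*$ is thus continuous in the norm $[\int n_*(\sigma^2+|\nabla\sigma|^2)]^{1/2}$. Smooth functions supported in shells are dense in this norm, because a point has zero capacity in three dimensions. It therefore suffices to consider such $\sigma$ with zero mean, for which $\bJ$ is supported in the same shell. Choosing $\bJ_A=p\bJ$ and $\bJ_B=(1-p)\bJ$ gives $\delta x=0$ exactly. The convergence of the ground state on shells then yields $K\to K_*$ and $M\to M_*$, so that $\liminf\chi\ge\chi_*$.

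Conversely, take perturbations that approach the supremum in Eq.~\eqref{eq:var}. The source term is at most $C\sqrt M$ and $\chi\ge0$, so $K$ and $M$ are bounded. Along a subsequence, $\bJ_i/\sqrt{n_i}$ converges weakly in $L^2$, which defines limits $\bJ_i^\infty$. On each shell, $\nabla\sigma_i$ is bounded in $L^2$. For a fixed positive bump $\zeta$ in the shell, $\int\zeta n_i\sigma_i=\int\nabla\zeta\cdot\bJ_i$ is bounded as well. Hence $\sigma_i$ is bounded in $H^1$ on the shell and has a weak limit.

The bound on $G\int\delta x^2$ forces the limits of $\sigma_A$ and $\sigma_B$ to be the same function $\sigma$. The field $\bJ_A^\infty-\kappa\bJ_B^\infty$ is then radial, locally square integrable, and free of divergence away from the origin, so it vanishes. Thus $\bJ=(1+\kappa)\bJ_B^\infty$ satisfies $-\nabla\cdot\bJ=n_*\sigma$.

Weak lower semicontinuity, applied on growing shells, gives $K_*\le\liminf K$ and $M_*\le\liminf M$. A finite $M_*$ excludes any flux through the origin or infinity, so $\sigma$ has zero mean and is admissible. The source term converges because $r\sqrt{n_B}$ converges strongly. Therefore $\limsup\chi\le\chi_*$, which completes the proof of Eq.~\eqref{eq:main}.

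Equation~\eqref{eq:chi} is the Stieltjes transform of a positive measure in $\omega^2$. By the continuity theorem for such transforms, the total weight converges in every bounded frequency interval whose end points are not mode frequencies of the ideal fluid.

\subsection{Hydrodynamic monopole frequency}

We now neglect the quantum pressure and measure lengths and densities such that $q(0)=1$ and $e'(1)=1/2$. For $\eta\to0$, these are the units $R$ and $n_0$ of the main text. Variation of Eq.~\eqref{eq:E} with respect to $n$ and $x$ gives, in the core,
\begin{equation}
q=(1-r^2)^{2/3},\qquad x=\eta-(1-1/\kappa)\,\epsilon r^2 .
\end{equation}
Up to terms of order $\epsilon$, the excess density is uniform, and the core ends where $n=q-\eta/\kappa$ vanishes.

Let $I_k=\int_0^1r^k(1-r^2)^{2/3}dr$, so that $I_2=0.17058$ and $I_4=0.08080$. For small $\eta$, we have $N_c=4\pi I_2$, $R_h^2=\eta/\epsilon$, and $N_h=8\pi\eta R_h^3/15$. This yields $\eta=(15I_2f/2)^{2/5}\epsilon^{3/5}+O(\epsilon)$. The mean-field and LHY energies are $N_hR_h^2/7$ and $2N_c/19$, and their ratio is $19f\eta/14\epsilon$.

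In terms of $\bJ=(1+\kappa)\bJ_B$ and $\bX=\bJ_A-\kappa\bJ_B$, with $\delta x=-\nabla\cdot\bX$, Eq.~\eqref{eq:KM} becomes
\begin{equation}
K=\int\big[G\,\delta x^2+e''(q)(\delta n+\delta x/\kappa)^2\big],\qquad
M=\int\Big[\frac{J^2}{\tilde n}+\frac{2p\,\bJ\cdot\bX+X^2}{n_A}\Big].
\end{equation}
Here, $1/\tilde n=(1-p)/n+p^2/(pn+x)$, which simplifies to $\tilde n=n(q+x)/q$.

We eliminate $\bX$ by second-order perturbation theory. The part of $K-\omega^2M$ linear in $\bX$ is $2\int\Phi\,\delta x$ with $\Phi=e''\delta n/\kappa-\omega^2\Psi$, where $\nabla\Psi=p\bJ/n_A$ in the core and $\Psi=0$ outside. For $J\sim nr$, the source $\Phi$ is of order one and confined to the core. On this scale, the inertial term $X^2/n_A$ is smaller than $G\,\delta x^2$ by a factor of order $R_h^{-2}$. The response is therefore $\delta x\simeq-\Phi/G$, which changes $K-\omega^2M$ by $-\int\Phi^2/G=O(\epsilon)$.

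The extended halo modes, with $\omega^2=2j^2+3j=5,14,\dots$ \cite{Stringari}, modify this estimate by a relative amount of order $R_h^{-3}$ divided by the detuning. This is negligible except in narrow avoided crossings, none of which lies at $\omega^2=13/2$. Up to $O(\epsilon)$, we may thus set $\bX=0$, and the core obeys
\begin{equation}
-\tilde n\,\partial_r\big[e''(q)\nabla\cdot\bJ\big]=\omega^2J,
\label{eq:SL}
\end{equation}
with $J=0$ at its edge.

For $J=nr$, the relations $e''\partial_rq=-r$ and $e'''/e''=1/2q$ give $-\partial_r[e''\nabla\cdot\bJ]=r(5+3n/2q)$. With $w=x/\kappa q$, we have $n/q=1-w$ and $\tilde n/n=1+\kappa w$, so the left-hand side of Eq.~\eqref{eq:SL} equals $\Omega^2(w)\,nr$. Writing a general perturbation as $J=nr\varphi$ and integrating by parts, as in Barta's method \cite{Barta}, we obtain
\begin{equation}
\omega^2=\min_\varphi\frac{\int\big[\Omega^2\varphi^2\,n^2r^2/\tilde n+e''n^2r^2(\partial_r\varphi)^2\big]}{\int\varphi^2\,n^2r^2/\tilde n}.
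\label{eq:barta}
\end{equation}
The choice $\varphi=1$ gives the upper bound in Eq.~\eqref{eq:bounds}. Dropping the gradient term gives the lower bound, since $\Omega^2$ is concave and $\eta/\kappa\le w\le1$. Concavity also shows that $\Omega^2\ge\min\{13/2,\,5(1+\kappa)\}$ throughout.

For small $\eta$, we treat $\Omega^2-13/2=(13\kappa-3)w/2-3\kappa w^2/2$ as a perturbation in Eq.~\eqref{eq:barta}. The unperturbed minimizer is $\varphi=1$, and the gap to the next mode tends to $19-13/2$. Hence $\omega^2=\langle\Omega^2\rangle+O(\langle w^2\rangle)$. Since $1/q$ is integrable on $r<1$,
\begin{equation}
\langle w^2\rangle=O(\eta^2),\qquad \langle w\rangle=\frac{\eta}{5\kappa I_4}+O(\eta^2).
\end{equation}
At fixed $f$, we have $\eta^2\propto\epsilon^{6/5}$, and Eq.~\eqref{eq:shift} follows.

\subsection{Large-amplitude dynamics}

We use the units $R$ and $n_0$, keep the quantum pressure, and consider the finite-energy solution of $i\beta\partial_t\psi_i=\delta E/\delta\psi_i^*$ for $0\le t\le t_0$. In this subsection $\eta=\epsilon R_h^2\propto\epsilon^{3/5}$, where $R_h$ is the initial halo radius. Positive constants $c$ and $C$ may depend on $\nu$, $t_0$, $f$, and $\kappa$, but not on $\beta$ or $\epsilon$. The proof uses a modulated energy \cite{Brenier,LinZhang}, built on a single flow that follows the core at small radii and the halo at large radii.

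The trajectories of this flow are
\begin{equation}
r(s,t)=s\,[\vartheta(s)b(t)+(1-\vartheta(s))b_h(t)],
\end{equation}
where the smooth function $\vartheta$ decreases from $1$ for $s\le2$ to $0$ for $s\ge L$. We fix $L$ large enough that $|s\vartheta'|$ is small and $\partial r/\partial s\ge c$. Let $\bu$ be the velocity field of the flow and $D_t=\partial_t+\bu\cdot\nabla$. We define a potential $W$ by $\nabla W=D_t\bu+\nabla V$. By Eq.~\eqref{eq:scaling},
\[
\partial_rW=s\,[\vartheta b^{-11/2}+(1-\vartheta)b_h^{-4}]\ge cs .
\]
We fix the constant such that $W=W_h\equiv r^2/2b_h^5$ for $s\ge L$. For $s\le2$, we then have $W=r^2/2b^{13/2}+W_0(t)$ with bounded $W_0$, and we set $\tilde W=W-W_0$ everywhere. With $\alpha=\dot b/b$ and $\alpha_h=\dot b_h/b_h$,
\begin{equation}
\begin{aligned}
\nabla\cdot\bu&=3\alpha, & D_t\tilde W&=-\tfrac92\alpha\tilde W && (s\le2),\\
\nabla\cdot\bu&=3\alpha_h, & D_tW&=-3\alpha_hW_h && (s\ge L).
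\end{aligned}
\label{eq:flow}
\end{equation}

The reference densities satisfy $e'(\bar n)=(\mu_c-\tilde W)_+$ and $Gh=(\mu_h-W_h)_+$, where $\mu_c=b^{-9/2}/2$ and $\mu_h=R_h^2/2b_h^3$. Their energies scale as
\[
F_c=\int[\tilde W\bar n+e(\bar n)]\propto b^{-9/2},\qquad F_h=\int\Big(W_hh+\frac G2h^2\Big)\propto b_h^{-3}.
\]
Let $Y=(\tilde W-\mu_c)_+$ and $Z=(W_h-\mu_h)_+$. Then $Y\ge c(s^2-1)_+$, and $Z\le Y$ once $R_h$ is large. We also introduce $e(q|\bar n)=e(q)-e(\bar n)-e'(\bar n)(q-\bar n)\ge c|q-\bar n|^{5/2}$. As in Eq.~\eqref{eq:square}, conservation of both atom numbers gives
\begin{align}
\cA_h&\equiv\int\Big(W_hx+\frac G2x^2\Big)-F_h=\int\Big[\frac G2(x-h)^2+Zx\Big],\\
\cA_c&\equiv\int[\tilde Wn+e(q)]-F_c=\int\big[e(q|\bar n)+Yn+e'(\bar n)x/\kappa\big].
\end{align}

With $T_u=\frac12\sum_i\int|(\beta\nabla-i\bu)\psi_i|^2$, we define the modulated energy $H$ and a distance $\cD$ by
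\begin{align}
H&=T_u+\cA_h+\cA_c+\int(W-W_h)x,\\
\cD&=T_u+\int\Big[e(q|\bar n)+\frac G2(x-h)^2+Zn_A+(Y-pZ)n\Big].
\end{align}
All terms in $\cD$ are nonnegative, since $Y-pZ\ge(1-p)Y$. The difference $H-\cD=\int[W-W_h+e'(\bar n)/\kappa]\,x$ involves only the region $s\le L$. There, $h\le C\eta$ and $\int(x-h)^2\le4\epsilon\cD$ imply
\begin{equation}
\int_{s\le L}|x|\le C(\eta+\sqrt{\epsilon\cD}),\qquad \int_{s\le L}Gx^2\le C(\cD+\eta^2/\epsilon).
\label{eq:local}
\end{equation}
It follows that $|H-\cD|\le\cD/2+C\eta$ and $|\cA_h|+|\cA_c|\le C(\cD+\eta)$.

The total density $\rho=n+x$ and the total current $\bj$ obey $\partial_t\rho+\nabla\cdot\bj=0$ and
\begin{equation}
\partial_t\bj+\beta^2\nabla\cdot\sum_i{\rm Re}(\nabla\psi_i^*\otimes\nabla\psi_i)-\frac{\beta^2}{4}\nabla\nabla^2\rho+\nabla P+\rho\nabla V=0,
\end{equation}
with $P=Gx^2/2+3e(q)/2$. The sum of kinetic and interaction energies changes at the rate $-\int\bj\cdot\nabla V$. Combining these relations gives
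\begin{equation}
\frac{d}{dt}\Big\{T_u+\int\Big[\frac G2x^2+e(q)+W\rho\Big]\Big\}=\int\Big[-\Pi:\nabla\bu+\frac{\beta^2}{4}\rho\,\nabla^2\nabla\cdot\bu+\rho D_tW-P\,\nabla\cdot\bu\Big],
\end{equation}
where $\Pi=\sum_i{\rm Re}\{[(\beta\nabla-i\bu)\psi_i]^*\otimes(\beta\nabla-i\bu)\psi_i\}$. The terms proportional to $\bj-\rho\bu$ cancel by the definition of $W$. The expression in braces equals $H+F_h+F_c+W_0N_c$, so that
\begin{equation}
\begin{split}
\dot H={}&\int\Big[-\Pi:\nabla\bu+\frac{\beta^2}{4}\rho\,\nabla^2\nabla\cdot\bu\Big]-3\alpha_h\cA_h-\tfrac92\alpha\cA_c\\
&+\int\Big[x(D_tW+3\alpha_hW_h)-\frac G2x^2(\nabla\cdot\bu-3\alpha_h)\Big]\\
&+\int\Big[n\big(D_t\tilde W+\tfrac92\alpha\tilde W\big)-\tfrac32e(q)(\nabla\cdot\bu-3\alpha)\Big].
\end{split}
\end{equation}
The first line is bounded by $C(\cD+\beta^2+\eta)$. By Eq.~\eqref{eq:flow}, the integrand of the second line vanishes for $s\ge L$, and Eq.~\eqref{eq:local} applies. The integrand of the third line vanishes for $s\le2$. Elsewhere $\bar n=0$, so it is bounded by $C[s^2n+e(q|\bar n)]$, whose integral is at most $C\cD$. Since $\eta^2/\epsilon\propto\epsilon^{1/5}$, Gr\"onwall's inequality yields
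\begin{equation}
\cD(t)\le C\,[\cD(0)+\beta^2+\epsilon^{1/5}].
\end{equation}

At $t=0$, we have $\bu=0$ and $W=V$, so $H(0)=E-F_h-F_c$ with $E$ the ground-state energy. We repeat the trial-state estimate below Eq.~\eqref{eq:decomp}, smoothing $h$ over $d=1$ and $\bar n$ over $\sqrt\beta$. This gives $\limsup H(0)\le0$, and hence $\cD\to0$ uniformly for $t\le t_0$.

It remains to convert this into Eq.~\eqref{eq:nonlinear}. For $s\le2$, the term $e(q|\bar n)$ and Eq.~\eqref{eq:local} give $n\to\bar n$ in $L^1$. For $s\ge2$, we have $\int s^2n\le C\cD$. Inside the halo radius, $\int|x-h|\le C(\epsilon R_h^3\cD)^{1/2}\to0$. Outside it, $\int x\to0$ by number conservation and $\int n\to0$, so $x\ge-pn$ implies $\int|x|\to0$. This completes the proof.

\subsection{Inelastic losses}

This subsection is a quasistatic estimate, which assumes that the mixture remains in its instantaneous ground state. To leading order in $\eta$, losses occur only in the core, where the composition is ideal and $\dot n_i=-k_in^2n_i$. Then
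\begin{equation}
\dot N_c=-k_B\int n^3,\qquad \dot N_h=-p\,(k_A-k_B)\int n^3 .
\end{equation}
For the Thomas-Fermi profile, $\int n^3=(8/105I_2)\,n_0^2N_c$ and $n_0\propto N_c^{4/13}$, which gives Eq.~\eqref{eq:loss}. The exchange of atoms with the halo requires a flow speed $|\dot N_h|/4\pi R^2\eta n_0$ at the edge of the core. A necessary condition for the estimate is that this speed is small compared with $\omega_0R$.

Reference~\cite{Skov} uses thermal loss coefficients of $5.4\times10^{-27}\,{\rm cm}^6/{\rm s}$ for three atoms in $|2\rangle$ and $7.74\times10^{-29}\,{\rm cm}^6/{\rm s}$ for all other channels. With its statistical factors, a fraction $0.386$ of the core atoms in $|2\rangle$, and without fluctuation corrections, we find $k_1=1.29\times10^{-29}\,{\rm cm}^6/{\rm s}$ and $k_2=1.45\times10^{-28}\,{\rm cm}^6/{\rm s}$. Their ratio of eleven inherits the uncertainty of a factor of two in the largest coefficient \cite{Semeghini}. For $A=1$ the halo grows, while for $A=2$ it is consumed and sustains the core.

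\end{document}
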